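\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The ``good'' Boussinesq equation with nonzero mean]{The ``good'' Boussinesq equation: long-time asymptotics and blow-up without the zero-mean condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

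\begin{document}

\begin{abstract}
The known long-time formulas for the ``good'' Boussinesq equation on the line require $M=\int u_t(x,0)\,dx$ to vanish. We treat Schwartz class data with $M\neq0$. If $M>0$, every solution blows up in finite time. If $M<0$, generic solitonless global solutions do not decay. They approach the constant $-\frac32|M/4|^{2/3}$ in a sector, which is joined to the dispersive tails by two modulated elliptic waves. We give explicit formulas in each of these sectors. We also verify the hypotheses, including global existence, for small data with $M<0$ and for a class of large data.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35B40, 35B44, 35Q15, 37K15.}

\noindent{\small{\sc Keywords}: Boussinesq equation, Riemann--Hilbert problem, dispersive shock wave, blow-up, total positivity.}

\setcounter{tocdepth}{1}
\tableofcontents

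\section{Introduction}

Boussinesq's model for long waves comes in two versions, which differ in the sign of the fourth derivative. The linearly well-posed, or ``good'', version also describes a nonlinear string. After a shift of $u$ and a rescaling it reads
\begin{equation}\label{bq}
u_{tt}+\tfrac43(u^2)_{xx}+\tfrac13u_{xxxx}=0,\qquad u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x).
\end{equation}
Its Lax pair is due to Zakharov \cite{Za}, and the associated third-order spectral problem was studied in \cite{McK,DTT}. The long-time behavior for general data is one of the open problems in Deift's list \cite{D}.

Charlier and Lenells \cite{CL} expressed the solution of \eqref{bq} through a $3\times3$ Riemann--Hilbert (RH) problem. Charlier, Lenells, and Wang \cite{CLW} then showed by the Deift--Zhou method \cite{DZ} that generic solitonless global solutions behave along rays like oscillations of size $t^{-1/2}$. Later work introduced a Miura transformation at the level of RH problems \cite{CLM} and treated the region near $x/t=0$ for a class of weighted Sobolev data \cite{WZ}. All these results require that
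\[
M:=\int_\R u_1\,dx
\]
vanish. The classical blow-up arguments \cite{KL,Sa} use the energy, which on the line is finite only if $M=0$.

This paper removes the condition $M=0$ from the main theorem of \cite{CLW}. The outcome depends on the sign of $M$, however small the data are. For $M>0$ there are no global solutions. For $M<0$ the formula of \cite{CLW} survives when $|x|/t>2|M|^{1/3}$, and in the complementary region the solution has size one. To our knowledge neither case has been treated before.

When $M\ne0$, the Lax operator has different limits at $x=\pm\infty$, and its continuous spectrum has two thresholds of cube root type. The elliptic waves that appear for $M<0$ are analogous to the shock waves of Gurevich and Pitaevskii \cite{GP} for the KdV equation, whose RH analysis is given in \cite{EGKT}. We use the $g$-function mechanism of \cite{DVZ}, here on a three-sheeted curve, together with Airy parametrices \cite{DKMVZ} and nonanalytic extensions \cite{MM}. The blow-up and existence theorems exploit the fact that the time part of the Lax pair is a heat equation. Blow-up follows from the total positivity of its kernel \cite{KM}; for another link between total positivity and regularity, see the work \cite{KW} on KP solitons. Existence follows from a variant of the Miura factorization \cite{FG} in which the eigenvalue is replaced by a monotone function of $x$.

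Section \ref{mainsec} contains the statements and Section \ref{overviewsec} the RH problem. The steepest descent analysis occupies Sections \ref{transsec}--\ref{usec} and Appendix \ref{app}. Blow-up is proved in Section \ref{blowsec} and global existence in Section \ref{globalsec}.

\section{Main results}\label{mainsec}

Throughout, $u_0,u_1\in\mathcal S(\R)$ are real, and solutions belong to $C^\infty([0,T);\mathcal S(\R))$. With $\Omega=-\partial_x^2/\sqrt3$, problem \eqref{bq} is equivalent to
\[
u(t)=\cos(t\Omega)u_0+\frac{\sin(t\Omega)}{\Omega}u_1+\frac4{\sqrt3}\int_0^t\sin((t-t')\Omega)\,u(t')^2dt'.
\]
Iteration in the spaces $H^n\cap L^2(x^{2n}dx)$ gives a unique maximal solution, which depends smoothly on the data. Either it is \emph{global}, meaning $T=\infty$, or $\|u(t)\|_{L^\infty}$ is unbounded as $t\to T<\infty$. We put
\[
m=-M,\qquad v(x,t)=-\int_x^\infty u_t\,dx'.
\]
Then $u_t=v_x$ and $v_t+\frac13u_{xxx}+\frac43(u^2)_x=0$. Moreover $v\to0$ as $x\to+\infty$ and $v\to m$ as $x\to-\infty$.

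\subsection{Definition of $a$, $b$, and $r$}
Let $L=\partial_x^3+2u\partial_x+u_x+v$ and $A=\partial_x^2+\frac43u$, so that $L_t=AL-LA$. The spaces
\[
\mathcal E_\lambda=\{f: Lf=\lambda f,\ f_t=Af\},\qquad \mathcal E^*_\lambda=\{g: L^*g=\lambda g,\ g_t=-Ag\}
\]
have dimension three. They are dual under the bracket
\[
[f,g]=f_{xx}g-f_xg_x+fg_{xx}+2ufg,
\]
which is independent of $x$ and $t$. Let $\omega=e^{2\pi i/3}$. For $\lambda$ in the closed upper half-plane $\overline{\C}_+$, let $k=\lambda^{1/3}$ and $\tilde k=(\lambda-m)^{1/3}$, with arguments in $[0,\pi/3]$. Put $l_j=\omega^jk$ and $\theta_j=l_jx+l_j^2t$, and define $\tilde l_j,\tilde\theta_j$ from $\tilde k$ in the same way. The Jost solutions $f_\pm\in\mathcal E_\lambda$ and $g_\pm\in\mathcal E_\lambda^*$ are determined by
\[
f_+\sim e^{\theta_1},\quad g_+\sim e^{-\theta_3}\quad(x\to+\infty),\qquad f_-\sim e^{\tilde\theta_3},\quad g_-\sim e^{-\tilde\theta_1}\quad(x\to-\infty).
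\]
The following functions of $\lambda$ can be computed from the initial data:
\[
a=[f_+,g_-],\qquad b=[f_-,g_+],\qquad r=\frac{[\bar f_+,g_-]}{a}\quad(\lambda>0).
\]

\begin{assumption}[No solitons, generic thresholds]\label{ass}
The functions $a$ and $b$ have no zeros in $\overline{\C}_+$.
\end{assumption}

For $M=0$ this is the pair of spectral assumptions made in \cite{CLW}, and $\omega r(k^3)$ is the reflection coefficient $r_1(k)$ of that paper.

\subsection{The elliptic wave}\label{ellsec}
Let $m>0$. For $0<\alpha<m$ put
\[
B=\sqrt{m\alpha},\qquad c=\Big(\frac{\sqrt m+\sqrt\alpha}2\Big)^{2/3},\qquad \Pi(z)=4z^3+(3cz+B)^2 .
\]
The cubic $\Pi$ has roots $e_3<e_2<e_1<0$. The function
\[
Z(X)=e_3+(e_2-e_3)\operatorname{sn}^2\Big(\sqrt{e_1-e_3}\,X,\sqrt{\tfrac{e_2-e_3}{e_1-e_3}}\Big)
\]
solves $Z'^2=\Pi(Z)$. Let $\ell$ be its period and $\langle Z\rangle$ its mean. We show in Appendix \ref{app} that
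\begin{equation}\label{whitham}
\zeta=c-\frac{B-\alpha}{2(\sqrt{c\alpha}+\langle Z\rangle)}
\end{equation}
defines a diffeomorphism $\alpha\mapsto\zeta$ from $(0,m)$ onto $(\zeta_1,\zeta_2)$, where
\[
\zeta_1=(m/4)^{1/3},\qquad \zeta_2=2m^{1/3}.
\]
The function $\Lambda=\frac12(Z'-3cZ-B)$ oscillates between $\alpha$ and $m$. Let $s_m$ be a maximum point of $\Lambda$, and let $s_\alpha$ be the next minimum point. Let $z_3(\lambda)$ be the positive root of $z^3-3c\lambda z=\lambda(\lambda+B)$, and set
\begin{gather}
d\varpi=\frac{z_3(\lambda)\,d\lambda}{\lambda\sqrt{3|(\lambda-\alpha)(\lambda-m)|}},\notag\\
X_0=\frac{\ell-s_m-s_\alpha}2+\frac1{2\pi}\int_\alpha^m\arg r\,d\varpi+\frac1{2\pi}\int_m^\infty\ln(1-|r|^2)\,d\varpi .\label{X0}
\end{gather}
Here $\arg r$ is any continuous branch. The choices affect $X_0$ only by multiples of $\ell$.

\subsection{Statement of the results}

\begin{theorem}[Long-time asymptotics]\label{mainth}
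Let $M\le0$, and let $u$ be a global solution of \eqref{bq} that satisfies Assumption \ref{ass}. As $t\to\infty$, the following formulas hold uniformly for $\zeta=x/t$ in compact subsets of the stated intervals.

\smallskip\noindent{\rm Sector I:} $\zeta>\zeta_2$. With $k_0=\zeta/2$ and $\nu=-\frac1{2\pi}\ln(1-|r(k_0^3)|^2)$,
\begin{align}
u&=-\frac{3^{5/4}k_0\sqrt\nu}{\sqrt{2t}}\sin\Big(\frac{11\pi}{12}+\Theta-\arg r(k_0^3)-\arg\Gamma(i\nu)\Big)+O\Big(\frac{\ln t}t\Big),\label{uI}\\
\Theta&=\nu\ln(6\sqrt3tk_0^2)-\sqrt3k_0^2t+\frac1\pi\int_{k_0}^\infty\ln\Big|\frac{s-k_0}{s-\omega k_0}\Big|\,d\ln(1-|r(s^3)|^2).\notag
\end{align}
{\rm Sector II:} $\zeta_1<\zeta<\zeta_2$. With $\alpha=\alpha(\zeta)$ determined by \eqref{whitham},
\begin{equation}\label{uII}
u=-\tfrac32\big(c^2+Z(x-ct+X_0)\big)+O(t^{-1}).
\end{equation}
{\rm Sector III:} $|\zeta|<\zeta_1$. Here
\begin{equation}\label{uIII}
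u=-\tfrac32|M/4|^{2/3}+O(t^{-1}).
\end{equation}
\end{theorem}

For $M=0$, Sectors II and III are empty and \eqref{uI} is the theorem of \cite{CLW}. The remaining case needs no spectral assumption.

\begin{theorem}[Blow-up]\label{blowth}
If $M>0$, the solution of \eqref{bq} blows up in finite time.
\end{theorem}

By time reversal, no Schwartz class solution with $M\ne0$ exists for all $t\in\R$. The next theorem gives data with $M<0$ to which Theorem \ref{mainth} applies unconditionally.

\begin{theorem}[Global solutions]\label{globalth}
Let $M<0$. The solution of \eqref{bq} is global and satisfies Assumption \ref{ass} in each of the following cases:
\begin{enumerate}[$(a)$]
\item $u_0\le0$ and $u_1+u_0''\le0$;
\item $(u_0,u_1)=\epsilon(U_0,U_1)$, where $U_0,U_1\in\mathcal S(\R)$ are arbitrary subject to $\int U_1<0$, and $0<\epsilon<\epsilon_0(U_0,U_1)$.
\end{enumerate}
\end{theorem}

For example, the solution with data $u_0=0$, $u_1=\epsilon e^{-x^2}$ blows up for every $\epsilon>0$ and obeys \eqref{uI}--\eqref{uIII} for every $\epsilon<0$.

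\begin{remark}[The left half-plane]\label{reflect}
The reflection $x\mapsto-x$ sends $L$ to $m-L$. Combined with $\lambda\mapsto m-\bar\lambda$ and complex conjugation, it exchanges $f_+$ with $f_-$, $g_+$ with $g_-$, and $a$ with $b$. Thus Theorem \ref{mainth} applies also to $u(-x,t)$, and it covers every ray except $|x|/t=\zeta_1,\zeta_2$.
\end{remark}

\begin{remark}[What is left open]
We do not treat the transitions along these four rays. For general large data with $M<0$, global existence and Assumption \ref{ass} remain hypotheses, as they are in \cite{CLW}.
\end{remark}

\subsection{Notation}
We identify $f\in\mathcal E_\lambda$ with the column $(f,f_x,f_{xx})^T$ and write $f\wedge g=fg_x-f_xg$. We put $V=(l_j^{i-1})_{i,j=1}^3$ and $\theta=\diag(\theta_j)$, and $E_{ij}$ are the matrix units. A $2\times2$ matrix is identified with a $3\times3$ matrix by adding the entry $1$ in position $(3,3)$. A function is \emph{flat} if it is $O((\im\lambda)^n)$ for all $n$. It is \emph{negligible} if it is $O(t^{-n}(1+|\lambda|)^{-n})$ for all $n$. The letter $C$ denotes positive constants.

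\section{Overview of the proof}\label{overviewsec}

\subsection{Jost solutions}
The Wronskian of two elements of $\mathcal E_\lambda$ lies in $\mathcal E_\lambda^*$, and conversely. Direct computation gives
\begin{equation}\label{cross}
\det(f_1,f_2,f_3)=[f_3,f_1\wedge f_2],\qquad f\wedge(g_1\wedge g_2)=[f,g_2]g_1-[f,g_1]g_2,
\end{equation}
and the same identities with the two spaces exchanged. The solution $f_+$ satisfies
\[
f_+(x)=e^{\theta_1}+\int_x^\infty\sum_{j=1}^3\frac{e^{l_j(x-y)}}{3l_j^2}\big(2u\,\partial_yf_++(u_y+v)f_+\big)dy .
\]
The kernel is entire in $\lambda$. After division by $e^{l_1(x-y)}$, it is polynomially bounded for $y\ge x$, as are its $k$-derivatives. The other Jost solutions satisfy analogous equations. Each equation involves only a half-line on which the coefficients converge rapidly, so the usual iteration (cf.\ \cite[Section 3]{CL}) gives the following.

\begin{enumerate}[(J1)]
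\item The Jost solutions are analytic in $\C_+$. Up to the boundary, $f_+,g_+$ are smooth in $k$ and $f_-,g_-$ are smooth in $\tilde k$. The functions $f_+,g_+,f_-,g_-$ are real and analytic on $\lambda<0$, $\lambda>0$, $\lambda>m$, $\lambda<m$, respectively.
\item Their Taylor series at $k=0$ or $\tilde k=0$ have the form $\mathsf f_+(l_1)$, $\mathsf g_+(l_3)$, $\mathsf f_-(\tilde l_3)$, $\mathsf g_-(\tilde l_1)$. The coefficients of $\mathsf f_\pm(\xi)$ and $\mathsf g_\pm(\xi)$ are real. As $x\to\pm\infty$, they differ from those of $e^{\xi x+\xi^2t}$ and $e^{-\xi x-\xi^2t}$ by rapidly decaying terms.
\item For fixed $t$ and $i\le2$, we have $\partial_x^if_+=l_1^ie^{\theta_1}(1+O(e^{|x|}/k))$ as $k\to\infty$. For bounded $x$, $f_+e^{-\theta_1}$ has an asymptotic series in $1/k$ that can be differentiated in $x$ and $k$. The other Jost solutions behave likewise.
\end{enumerate}
Brackets and Wronskians of solutions, or of formal series, that are normalized at the same end can be computed from the exponentials. For example, $[f_\pm,g_\pm]=0$, and $f_+\wedge\bar f_+=(l_2-l_1)g_+$ for $\lambda>0$. Substituting (J3) in $Lf_+=\lambda f_+$ gives
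\begin{equation}\label{ric}
\partial_xf_+/f_+=l_1-\frac{2u}{3l_1}+O(k^{-2}).
\end{equation}

\subsection{The RH problem}
Put $h=g_+\wedge g_-$. Wherever $ab\ne0$, define
\[
\Psi^\circ=(f_+/a,\ h,\ f_-/b),\qquad D^\circ=\diag\big(a,\tfrac{l_2-l_1}a,3k^2\big),\qquad \Psi=(\psi_1,\psi_2,\psi_3)=\Psi^\circ D^\circ .
\]
We continue matrices to $\C_-$ by complex conjugation. Jump conditions on $\R$ then become relations between boundary values and their conjugates.

\begin{proposition}\label{RH}
Let $M\in\R$. Wherever $ab\ne0$ we have $\det\Psi^\circ=1$ and
\begin{align}
\bar\psi_1&=\psi_2+r\psi_1,&\bar\psi_3&=\psi_3+\gamma\psi_2,&&\lambda>0,\label{Rplus}\\
\bar\psi_1&=\psi_1,&\bar\psi_2&=\psi_3+\hat r\psi_2,&&\lambda<\min(0,m),\label{Rminus}
\end{align}
where $\gamma,\hat r$ depend only on $\lambda$. For $0<\lambda<m$ we have $r=\bar a/a$. For $\lambda>\max(0,m)$ we have $\gamma=0$ and
\begin{equation}\label{unit}
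1-|r|^2=3k\tilde k\,b/|a|^2 .
\end{equation}
As $\lambda\to\infty$, we have $a\sim3l_1^2$, $b\sim3k^2$, and $\Psi=V(I+O(1/k))e^\theta$. The functions $r,\hat r$ and their derivatives decay rapidly.
\end{proposition}

\begin{proof}
By \eqref{cross}, $f_+\wedge h=ag_+$, and hence $\det\Psi^\circ=1$. Moreover $\psi_2$ is the only solution with $f_+\wedge\psi_2=(l_2-l_1)g_+$ and $[\psi_2,g_-]=0$. For $\lambda>0$ this identifies it with $\bar f_+-rf_+$. On $(0,m)$ both $g_\pm$ are real, so they annihilate $\bar\psi_3-\psi_3$, which is therefore a multiple of $h$. For $\lambda>\max(0,m)$, $\psi_3$ is real and
\[
[\bar h,g_-]=[\bar g_-\wedge g_-,g_+]=-i\sqrt3\,\tilde kb .
\]
Comparison with $[\bar\psi_2,g_-]=a(1-|r|^2)$ gives \eqref{unit}.

For $\lambda<0$ we have $\bar g_+\wedge g_+=(l_2-l_3)f_+$. Taking the Wronskian with $\bar g_+$ and using \eqref{cross}, we find that for $\phi\in\mathcal E_\lambda$
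\begin{equation}\label{auto}
f_+\wedge\phi=(l_2-l_1)g_+\quad\Longrightarrow\quad[\bar\phi,g_+]=3k^2 .
\end{equation}
Thus $g_\pm$ annihilate $\bar\psi_2-\psi_3$ if also $\lambda<m$. This proves \eqref{Rminus}, with $\hat r$ a constant multiple of $[f_-,\bar g_+]/b$.

The behavior at infinity follows from (J3). In particular, $[\bar f_+,g_-]$ and $[f_-,\bar g_+]$ equal $e^{\pm i\sqrt3|k|x}$ times asymptotic series in $1/k$. These brackets do not depend on $x$, so the series vanish.
\end{proof}

\subsection{Plan of the steepest descent analysis}
In Sections \ref{transsec}--\ref{usec} we assume the hypotheses of Theorem \ref{mainth}, and $\zeta$ lies in a compact subset of one sector. All estimates are uniform on this set. Note that $a>0$ on $(-\infty,0]$ and $b>0$ on $[m,\infty)$, so that $|r|<1$ on $(m,\infty)$.

We construct an approximation $P$ of $\Psi$. The quotient $R=\Psi P^{-1}$ satisfies
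\begin{equation}\label{Rprob}
R_+=R_-(I+\hat w)\ \text{ on a contour }\Sigma,\qquad \dbar R=R\hat W\ \text{ off }\Sigma .
\end{equation}
On $\R$ we have $\hat w=0$ exactly where $R$ is real. We show that $\hat w$ and $\hat W$ are small, and then read off $u$ from \eqref{ric}. No error term has to be differentiated in $x$.

\section{Transformations of the RH problem}\label{transsec}

\subsection{Phase functions}
To each sector we attach a real three-sheeted cover of the $\lambda$-plane, a half $\mathcal R^+$ of it, a function $G$, and numbers $0\le\alpha\le\beta$. In Sectors I and III, $\mathcal R^+=\{\im\xi>0\}$, sheet $j$ is determined by $\xi\sim l_j$ at infinity, and
\begin{align*}
\text{I:}&\quad\lambda=\xi^3,&G&=\xi^2+\zeta\xi,&&\alpha=\beta=k_0^3,\\
\text{III:}&\quad\lambda=(\xi-\zeta_1)^2(\xi+2\zeta_1),&G&=\xi^2+\zeta\xi-2\zeta_1^2,&&\alpha=0,\ \beta=m.
\end{align*}

In Sector II we take $\alpha=\alpha(\zeta)$ and $\beta=m$. Let $z(w)=\wp(w)-\frac34c^2$ be the solution of $z'^2=\Pi(z)$ with a pole at $0$. It has periods $\ell$ and $2i\ell'$, and $Z(s)=z(s+i\ell')$. The cover is $\lambda=\frac12(z'-3cz-B)$, so that
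\begin{equation}\label{curve}
z^3-3c\lambda z=\lambda(\lambda+B),\qquad dw=\frac{d\lambda}{3(z^2-c\lambda)} .
\end{equation}
Sheet $j$ is determined by $w\sim-1/l_j$, and $\mathcal R^+$ is the annulus $\{0<\im w<\ell'\}/\ell\mathbb Z$. We use the theta function $\vartheta(w)=\sum_n(-1)^ne^{2\pi(inw-n^2\ell')/\ell}$. For real $s$ it satisfies
\begin{equation}\label{theta}
\vartheta(s)>0,\qquad(\ln\vartheta)''=\langle Z\rangle-Z,\qquad\vartheta(s\pm i\ell')\in ie^{\mp\pi is/\ell}\R .
\end{equation}
Let $p$ be the odd primitive of $z-\langle Z\rangle$. Up to a constant it equals $-(\ln\vartheta)'(w-i\ell')$. Hence $p$ is $\ell$-periodic, real on $\im w=0$, and has imaginary part $\pi/\ell$ on $\im w=\ell'$. By \eqref{curve},
\begin{equation}\label{pexp}
z=l_j^2+cl_j+O(k^{-1}),\qquad p=l_j+\frac{c^2+\langle Z\rangle}{l_j}+O(k^{-2}).
\end{equation}
We set $G=z+(\zeta-c)p$.

In each sector, let $G_j(\lambda)$ be the value of $G$ on sheet $j$ over $\lambda\in\C_+$. Then $tG_j=\theta_j+O(t/k)$. In matrix formulas $G$ stands for $\diag(G_j)$. We call $(-\infty,0)$, $(0,\alpha)$, $(\beta,\infty)$ the \emph{bands} and $(\alpha,\beta)$ the \emph{gap}.

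\begin{lemma}\label{sign}
\begin{enumerate}[$(a)$]
\item $G_2=\bar G_1$ on $(0,\alpha)$ and on $(\beta,\infty)$, with $\im G_1'>0$ on the first interval and $\im G_1'<0$ on the second. On $(-\infty,0)$, $G_2=\bar G_3$ and $\im G_3'<0$.
\item $\re(G_1-G_2)>0$ on the gap, and $\re(G_3-G_2)>0$ on $(0,m]$.
\item In Sectors I and II, $G_j=c_0l_j+O(k^2)$ as $\lambda\to0$, with $c_0>0$.
\item Up to an imaginary constant, $G_1-G_2$ equals $(m-\lambda)^{1/2}$ times a positive analytic function near $m$ in Sectors II and III. In Sector II the same holds near $\alpha$ with $(\lambda-\alpha)^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Sectors I and III, $G_1-G_2=(\xi_1-\xi_2)(\zeta-\xi_3)$ and $G_3-G_2=(\xi_3-\xi_2)(\zeta-\xi_1)$. In Sector I, $\xi_j=l_j$. In Sector III, $\xi_1\le-\zeta_1\le\xi_2\le\zeta_1\le\xi_3$ on $[0,m]$, while on the bands the nonreal roots have imaginary parts $\pm\frac12(3\xi^2-12\zeta_1^2)^{1/2}$, where $\xi$ is the real root. The claims follow from these formulas. Sector II is treated in Appendix \ref{app}.
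\end{proof}

\subsection{The outer parametrix}
Let $U=0$ in Sector I. In Sectors II and III, let $U$ be the leading term of \eqref{uII} and \eqref{uIII}, respectively.

\begin{lemma}\label{outer}
There is a matrix $Y=(Y_1,Y_2,Y_3)=Y^\circ D^\circ$, analytic in $\C_+$, with the following properties.
\begin{enumerate}[$(a)$]
\item On $(-\infty,0)$, $Y_1$ is real and $\bar Y_2=Y_3$. On $(0,\infty)$, $Y_3$ is real. We have $\bar Y_2=Y_1$ on $(0,\alpha)$ and $\bar Y_2=(1-|r|^2)Y_1$ on $(\beta,\infty)$. On the gap, $Y^\circ$ is real.
\item As $\lambda\to\infty$, $Y=V(I+O(1/k))e^\theta$, and $Y_1$ is proportional to
\[
\big(1,\ l_1-\tfrac{2U}{3l_1}+O(k^{-2}),\ l_1^2+O(1)\big)^T .
\]
\item Near an endpoint $\lambda_*$ of a nonempty gap, column $j$ of $Y^\circ e^{-tG}$ is $O(|\lambda-\lambda_*|^{-n_j})$. Here $(n_j)=(\frac5{12},\frac1{12},0)$ at $m$, $(\frac14,\frac14,0)$ at $\alpha$ in Sector II, and $(0,\frac1{12},\frac5{12})$ at $0$ in Sector III. In Sectors I and II, $Ye^{-tG}$ is bounded near $0$ and its inverse is $O(k^{-2})$.
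\item $\det Y^\circ=1$. Away from $0,\alpha,\beta$, the matrices $(Ye^{-tG})^{\pm1}$ are polynomially bounded in $\lambda$, uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Sector I we take, as in \cite{CLW}, $Y=Ve^\theta\Delta^{-1}$ with
\[
\Delta=\diag\Big(\frac{\delta(k)}{\delta(\omega^2k)},\frac{\delta(\omega k)}{\delta(k)},\frac{\delta(\omega^2k)}{\delta(\omega k)}\Big),\qquad\delta(k)=\exp\int_{k_0}^\infty\frac{\ln(1-|r(s^3)|^2)}{2\pi i(s-k)}\,ds .
\]
The properties follow from Plemelj's formula and $\overline{\delta(\bar k)}=1/\delta(k)$.

In the other sectors, $\mathcal R^+$ consists of sheets $1$ and $3$ over $\C_+$ and the mirror image of sheet $2$, which lies over $\C_-$. We construct a column $\mathbf y$ on $\mathcal R^+$ whose values on these pieces are $Y_1$, $Y_3$, and $\bar Y_2$. Let $\mathcal C\subset\mathcal R^+$ be the arc over $(m,\infty)$. Then $(a)$ amounts to two requirements:
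\begin{itemize}
\item $\mathbf y$ is analytic off $\mathcal C$, and is multiplied by $1-|r|^2$ when $\mathcal C$ is crossed from sheet $1$.
\item On $\partial\mathcal R^+$, modulo $\pi$, $\arg\mathbf y$ equals $\arg a$ on sheet $1$ over the gap, $\arg a+\frac\pi2$ on sheet $2$ over the gap, and $0$ elsewhere.
\end{itemize}
We meet them with a scalar function $d$ that has the additive jump $\ln(1-|r|^2)$ on $\mathcal C$, has prescribed imaginary part on $\partial\mathcal R^+$, and is $O(1/k)$ at infinity. A Cauchy integral over $\mathcal C$ produces the jump, and the imaginary part of the remainder solves a Dirichlet problem.

In Sector III, let $\mathbf y=(1,\xi,\xi^2)^Te^{tG+d}$, and choose the branch with $\arg a(0)=0$. We prescribe $\im d=\arg a$ on $(-2\zeta_1,-\zeta_1)$, $\im d=\arg a+\frac\pi2$ on $(-\zeta_1,\zeta_1)$, and $\im d=0$ on the rest of $\R$. Since $\xi=l_j+\zeta_1^2/l_j+O(k^{-2})$, property $(b)$ holds.

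In Sector II, let $\mathbf y$ have the entries
\[
e^{tG+d}(\partial_X+p)^n\frac{\vartheta(X+w)}{\vartheta(X)}\bigg|_{X=x-ct+X_0},\qquad n=0,1,2 .
\]
Property $(b)$ follows from \eqref{theta} and \eqref{pexp}. On the circle $w=s+i\ell'$, $s_m<s<s_m+\ell$, we have $\lambda=\Lambda(s)$. Sheet $1$ borders the part where $\Lambda'<0$, that is, $s<s_\alpha$. By \eqref{theta}, the entries of $\mathbf y$ have argument $\im d+\frac\pi2-\pi(X_0+s)/\ell$ on this circle, modulo $\pi$. We therefore prescribe $\im d=0$ on $\im w=0$ and
\[
\im d(s+i\ell')=\arg a(\Lambda(s))-\frac\pi2-\frac\pi2\mathbf 1_{s>s_\alpha}+\frac{\pi(X_0+s)}\ell .
\]
On an annulus there is one real condition for $d$ to be single-valued. By Cauchy's theorem for $d\,dw$, it reads
\[
\int_{s_m}^{s_m+\ell}\im d(s+i\ell')\,ds=\int_{\mathcal C}\ln(1-|r|^2)\im dw,
\]
with $\mathcal C$ oriented upward. The cubic in \eqref{curve} has discriminant $-27\lambda^2(\lambda-\alpha)(\lambda-m)$, and it follows that $|dw_1-dw_2|=d\varpi$. Hence the condition is
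\[
-\frac12\int_\alpha^m\arg r\,d\varpi+\pi X_0+\frac\pi2(s_m+s_\alpha-\ell)=\frac12\int_m^\infty\ln(1-|r|^2)\,d\varpi,
\]
which is \eqref{X0}. In both sectors $d$ depends on $(x,t)$ only through $\zeta$.

We turn to $(c)$. By \eqref{unit}, $\ln(1-|r|^2)-\frac13\ln(\lambda-m)$ is H\"older continuous at $m$. The boundary values of $\im d$ on sheet $2$ exceed those on sheet $1$ by $\frac\pi2$ there. Subtract from $d$ the function $-\frac5{12}\ln(m-\lambda)$ on sheet $1$, and $-\frac1{12}\ln(m-\lambda)+\frac{\pi i}2$ plus a suitable real constant on sheet $2$. The remainder has H\"older boundary data and a H\"older jump that vanishes at $m$, so it is bounded.

At the other endpoint, the jump of $\im d$ gives $|e^d|\asymp|w-s_\alpha-i\ell'|^{-1/2}$ in Sector II and $|e^d|\asymp|\xi-\zeta_1|^{1/2}$ in Sector III. This yields the stated exponents. In Sector II, $\mathbf y$ is analytic at the point over $0$, where all three sheets meet. Thus $\det Y=O(\lambda)$ there, and the $2\times2$ minors are $O(k)$.

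Finally, $\det Y^\circ$ is real on $\R$, tends to $1$ at infinity, and has singularities of order at most $\frac12$. Hence it equals $1$, and the bounds on the inverses follow.
\end{proof}

\subsection{Lenses}
We need the following form of the standard almost analytic extension.

\begin{lemma}\label{ext}
Let $s$ be smooth on an interval except at finitely many points $\lambda_*$. Suppose that on both sides of each $\lambda_*$ it is a smooth function of $(\lambda-\lambda_*)^{1/3}$, with the same Taylor series. Then $s$ has an extension into $\overline\C_+$ that is smooth off the points $\lambda_*$, has the same expansions there, and has flat $\dbar s$. If $s$ and its derivatives decay rapidly, so do the extension and the bounds on $\dbar s$. Away from the $\lambda_*$, two such extensions differ by a flat function.
\end{lemma}

\begin{proof}
For smooth $s$, take a Borel sum of $\sum_js^{(j)}(\re\lambda)(i\im\lambda)^j/j!$. Flatness of $\dbar s$ forces this series, which gives the last claim. Near $\lambda_*$, first subtract an analytic function with the given expansion, provided by the Borel--Ritt theorem. Then patch with a partition of unity in $\re\lambda$.
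\end{proof}

Fix small discs of radius $\eta$ about $0,\alpha,\beta$, and let $0<\eta'\ll\eta$. Outside the discs put $P=YS^{-1}$. Here $S=I$, except in the strips $0\le\im\lambda<\eta'$ above the bands, where $S$ is an extension of
\begin{equation}\label{lens}
I+\hat rE_{23}\ \text{ on }(-\infty,0),\qquad I+rE_{12}\ \text{ on }(0,\alpha),\qquad I-\frac{\bar r}{1-|r|^2}E_{21}\ \text{ on }(\beta,\infty).
\end{equation}

By \eqref{Rplus} and \eqref{Rminus}, $\Psi S$ obeys on the bands the same relations as $Y$, apart from the term with $\gamma$. On $(0,m)$ we have
\begin{equation}\label{gap}
\overline{\Psi^\circ}=\Psi^\circ(I-i\rho E_{21}+\gamma^\circ E_{23}),\qquad\rho=\sqrt3k/|a|^2,
\end{equation}
with $\gamma^\circ$ bounded. Conjugation by $Y$ multiplies $E_{ij}$ by $e^{t(G_i-G_j)}$. So Lemma \ref{sign}$(b)$ shows that $\hat w$ is negligible on $\R$ outside the discs. In the strips, Lemma \ref{sign}$(a)$ bounds the relevant exponential by $\exp(-t\,|\lambda|^{-1/3}\im\lambda/C)$. Thus \emph{$\hat w$ and $\hat W$ are negligible outside the discs.}

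\section{Local parametrices}\label{localsec}

\subsection{The origin in Sectors I and II}
The next lemma holds for every $M$ and does not use Assumption \ref{ass}.

\begin{lemma}\label{frame}
On any closed half-disc about $0$ in $\overline\C_+$ there is a bounded matrix $F=(f_+,F_2,F_3)$ with columns in $\mathcal E_\lambda$ such that:
\begin{enumerate}[$(a)$]
\item $\bar F=(F_2,f_+,F_3)$ for $\lambda>0$, and $\bar F=(f_+,F_3,F_2)$ for $\lambda<0$;
\item $F^{-1}\dbar F$ is strictly upper triangular, flat, and independent of $x$ and $t$;
\item wherever $\lambda ab\neq0$, $\Psi^{-1}F$ is upper unipotent. Its $(1,2)$ entry is $r$ for $\lambda>0$, and its $(2,3)$ entry is $\hat r$ for $\lambda<\min(0,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f^\sharp\in\mathcal E_\lambda$ and $g^\sharp\in\mathcal E^*_\lambda$ have Cauchy data $(0,0,1)$ at $(x_0,0)$. For large $x_0$, the brackets $a^\sharp=[f_+,g^\sharp]=f_+(x_0,0)$ and $b^\sharp=[f^\sharp,g_+]=g_+(x_0,0)$ have no zeros on the half-disc. So $\Psi^\sharp=(f_+/a^\sharp,g_+\wedge g^\sharp,f^\sharp/b^\sharp)$ is analytic, smooth in $k$, and unimodular.

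We first construct $F$ on the diameter so that $(a)$ holds, $F_j$ has the Taylor series $\mathsf f_+(l_j)$ on both sides of $0$, and
\begin{equation}\label{flag}
f_+\wedge F_2=(l_2-l_1)g_+,\qquad[F_3,g_+]=3k^2 .
\end{equation}
The formal series satisfy these conditions, so functions provided by Borel's lemma satisfy them to infinite order at $0$. For $\lambda>0$, take $F_2=\bar f_+$ and a real $F_3$, and correct $F_3$ by a real multiple of $f^\sharp$. For $\lambda<0$, let $e=(l_2-l_1)g_+-f_+\wedge F_2$ be the defect. Since $[f_+,e]=0$, adding $e\wedge g^\sharp/a^\sharp$ to $F_2$ removes it. Then put $F_3=\bar F_2$ and use \eqref{auto}.

By \eqref{flag}, $(\Psi^\sharp)^{-1}F$ is upper triangular with the analytic diagonal $(a^\sharp,(l_2-l_1)/a^\sharp,3k^2)$. Extend its other entries by Lemma \ref{ext}. This gives $(b)$ and preserves \eqref{flag}. Then $(c)$ follows from \eqref{flag}, \eqref{Rplus}, and \eqref{Rminus}.
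\end{proof}

In the disc about $0$ we define $P$ by $R=FY^{-1}$. Then $R$ is real on the diameter and is $O(|\lambda|^{-2/3})$. By Lemma \ref{sign}$(a),(c)$, we have $\re(G_i-G_j)\le-\im\lambda/C$ in the half-disc for $i<j$. Hence $\hat W$ is negligible. On the half-circle, $\re(G_i-G_j)$ vanishes only for $(i,j)=(1,2)$ at $\lambda=\eta$ and for $(2,3)$ at $\lambda=-\eta$. Near these points the corresponding entries of $\Psi^{-1}F$ and $S$ differ by flat functions. Hence $\hat w$ is negligible too.

\subsection{The endpoints of the gap}
At $\lambda_*=\alpha$ in Sector II, and at $\lambda_*=m$ in Sectors II and III, define $\tau$ by
\[
\tfrac43\tau^{3/2}=t(G_1-G_2)(\lambda)-t(G_1-G_2)(\lambda_*),\qquad\tau>0\text{ on the gap}.
\]
We shall choose a lower triangular $2\times2$ matrix $T$, with diagonal part $D$ and flat $\dbar T$, and a matrix $\mathbf A(\tau)$ of Airy functions. Let $\mathbf A_\infty$ be obtained from $\mathbf A$ by replacing each entry by its leading asymptotic term on $\tau>0$, continued analytically. In the disc we define $P$ by
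\begin{equation}\label{edge}
R=\Psi^\circ T\mathbf A^{-1}E^{-1},\qquad E=Y^\circ D\mathbf A_\infty^{-1}.
\end{equation}
Write $\phi_1,\phi_2$ for the first two columns of $\Psi^\circ T$. The choices will make both $(\phi_1,\phi_2)\mathbf A^{-1}$ and $E$ real on the diameter.

\smallskip
\emph{The point $\alpha$.} Here $0\le\arg\tau\le\pi$. Let $T=D=\diag(\rho^{-1/2},\rho^{1/2})$, with $\rho$ extended by Lemma \ref{ext}, and let
\[
\mathbf A=\begin{pmatrix}\frac12(i\Ai-\Bi)&\Ai\\[2pt]\frac12(i\Ai'-\Bi')&\Ai'\end{pmatrix},\qquad
\mathbf A_\infty=\frac{\tau^{-\sigma_3/4}}{2\sqrt\pi}\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}e^{\frac23\tau^{3/2}\sigma_3},
\]
where $\sigma_3=\diag(1,-1)$. By \eqref{gap}, $\bar\phi_1=\phi_1-i\phi_2$ and $\bar\phi_2=\phi_2$. The columns of $\mathbf A$ obey the same relations. Both $Y^\circ D$ and $\mathbf A_\infty$ are real on the gap. On the band, the conjugate of the first column of each is $-i$ times the second. Hence $E$ is real.

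\smallskip
\emph{The point $m$.} Here $\tau$ is $t^{2/3}(m-\lambda)^{1/3}$ times a positive analytic function, so $-\pi/3\le\arg\tau\le0$. Consider the real formal series
\[
\mathsf b(\xi)=[\mathsf f_-(\xi),g_+],\qquad H(\xi)=\mathsf b(\xi)\,g_+\wedge\mathsf g_-(\xi),
\]
in which $g_+$ is evaluated at $\lambda=m+\xi^3$. We have $\mathsf b(0)=b(m)\ne0$. Since $[\mathsf f_-(\tilde l_i),\mathsf g_-(\tilde l_j)]=3\tilde l_j^2\delta_{ij}$, we have $g_+=\sum_j\mathsf b(\tilde l_j)\mathsf g_-(\tilde l_j)/(3\tilde l_j^2)$. Taking the Wronskian with $g_+$ gives
\begin{equation}\label{airyrel}
H(\xi)+\omega H(\omega\xi)+\omega^2H(\omega^2\xi)=0 .
\end{equation}
The functions $\Ai(\tau)$ and $\tau\Ai'(\tau)$ satisfy the same identity. Accordingly we put
\[
\mathbf A=\begin{pmatrix}\Ai(\omega\tau)&\Ai(\tau)\\\omega\tau\Ai'(\omega\tau)&\tau\Ai'(\tau)\end{pmatrix}.
\]

On the diameter let $\phi_2=T_{22}h$, where $T_{22}$ has the Taylor series $\mathsf b(\tilde l_1)$ and is real on the gap. On the band let $\phi_1=\bar\phi_2$. On the gap choose $\phi$ with $[\phi,g_+]=0$ and Taylor series $H(\tilde l_2)$, and let $\omega\phi_1=-\frac12\phi_2+i\im(\omega\phi)$. By \eqref{airyrel}, $\phi_1$ has the Taylor series $H(\tilde l_2)$ on both sides of $m$. This defines $T$ on the diameter, and Lemma \ref{ext} extends it. The entry $T_{11}=[\phi_1,g_-]$ has the series $(\tilde l_2-\tilde l_1)\mathsf b(\tilde l_2)\mathsf b(\tilde l_3)$, so $|T_{11}|\asymp|\tilde k|$.

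The pair $\phi_1,\phi_2$ and the columns of $\mathbf A$ now obey the same relations. These are $\phi_1=\bar\phi_2$ on the band and $\phi_2=-2\re(\omega\phi_1)$ on the gap. On the band, Lemma \ref{outer}$(a)$ says that $\bar Y_2^\circ=[\bar h,g_-]Y_1^\circ$. So the first two columns of $Y^\circ D$ are conjugate there. On the gap they have the arguments $-\pi/6$ and $0$, modulo $\pi$. Both statements hold also for $\mathbf A_\infty$, so $E$ is real.

\begin{lemma}\label{edgelemma}
In the closed discs about the endpoints of the gap, $\hat w$ and $\hat W$ are $O(t^{-1})$. For fixed $t$, $R=O(|\lambda-\lambda_*|^{-1/3})$, and $R_-\hat w$ and $R\hat W$ are bounded.
\end{lemma}

\begin{proof}
Remove from the columns of $E$ the explicit powers of $t$ and the factors $e^{t(G_1+G_2)/2}$, $e^{t(G_1+G_2)/2}$, $e^{tG_3}$. The resulting matrix is real on the diameter, has flat $\dbar$-derivative, and is $O(|\lambda-\lambda_*|^{-1/2})$ by Lemma \ref{outer}$(c)$. By the Cauchy--Pompeiu formula it is bounded, uniformly in $t$. Its determinant has modulus comparable to $1$, since at $m$ both $\det D$ and $\det\mathbf A_\infty$ vanish like $\tilde k$. This gives the bound on $R$. On the diameter, the only nonreal term in \eqref{edge} comes from $\gamma^\circ$ in \eqref{gap}. It gives a bounded jump of $R$, with $\hat w=O(t^Ce^{t\re(G_2-G_3)})$, which is negligible.

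Next put $K=e^{tG}\mathbf A_\infty^{-1}\mathbf Ae^{-tG}$. Then $\det K=1$ and
\begin{equation}\label{Pedge}
P=(Y^\circ e^{-tG})(DKD^{-1})(e^{tG}DT^{-1})D^\circ .
\end{equation}
At $m$, the asymptotics of $\Ai$ give $K=I+O(\tau^{-3/2})$ in the whole half-disc. At $\alpha$ this holds for $\arg\tau$ bounded away from $\pi$. For $\arg\tau\ge2\pi/3$ it holds after $\mathbf A$ is replaced by $\mathbf A(I+iE_{12})$. In all cases $K=I+O(t^{-1}(\im\lambda)^{-3/2})$. The matrix $DT^{-1}$ equals $I$ at $\alpha$. At $m$ it is lower unipotent, and $\re(G_2-G_1)\le-\im\lambda/C$. Since $\dbar T$ is flat, \eqref{Pedge} gives $\hat W=O(t^{-1}(\im\lambda)^n)$ for every $n$.

On the band, the lens factor $D^\circ S(D^\circ)^{-1}$ equals $D(I+iE_{12})D^{-1}$ near $\alpha$ and $TD^{-1}$ near $m$. The extensions agree up to flat functions. Away from the band these factors contribute exponentially small terms. So $\hat w=O(t^{-1})$ on the circle.

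The endpoint $0$ in Sector III reduces to the endpoint $m$ by the reflection in Remark \ref{reflect}. This reflection reverses the order of the columns of $\Psi^\circ$ and of the $G_j$. It preserves Lemma \ref{outer}$(c)$. It also preserves Lemma \ref{outer}$(a)$, because the relation on $(-\infty,0)$ reads $\bar Y_2^\circ=[\bar h,g_+]Y_3^\circ$.
\end{proof}

\subsection{The stationary point in Sector I}
We use the parabolic cylinder model of \cite{I}. The following form is obtained from \cite[Appendix A]{CLW} by a constant diagonal conjugation. For $|q|<1$ and $\nu=-\frac1{2\pi}\ln(1-|q|^2)$, there is a bounded unimodular $2\times2$ matrix $m^X(\tau)$, analytic off the outward rays $\arg\tau=\pm\frac\pi4,\pm\frac{3\pi}4$. It satisfies $m^X(\bar\tau)=\sigma_1\overline{m^X(\tau)}\sigma_1$, where $\sigma_1=E_{12}+E_{21}$. On the two upper rays its jumps are
\[
I+\frac{\bar q}{1-|q|^2}(-\tau)^{-2i\nu}e^{i\tau^2/2}E_{21}\quad\text{and}\quad I+q(-\tau)^{2i\nu}e^{-i\tau^2/2}E_{12}.
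\]
Locally uniformly in $q$,
\[
m^X=I+\frac{\varkappa E_{21}+\bar\varkappa E_{12}}\tau+O(\tau^{-2}),\qquad\varkappa=\sqrt\nu\,e^{i(\pi/4-\arg q-\arg\Gamma(i\nu))}.
\]

Take $\tau=3^{1/4}\sqrt{2t}(k-k_0)$ and $q=r(k_0^3)e^{-i\Theta}$. In the disc about $k_0^3$, use the last two factors of \eqref{lens} for $\arg\tau>\frac{3\pi}4$ and $\arg\tau<\frac\pi4$, respectively, and let $S=I$ in between. Put $P=Vm^Xe^\theta\Delta^{-1}S^{-1}$. Then $R=(\Psi SY^{-1})(V(m^X)^{-1}V^{-1})$ is real on the diameter. Integration by parts in $\ln\delta$ gives
\[
e^{\theta_2-\theta_1}\frac{\Delta_{11}}{\Delta_{22}}=e^{i\Theta}(-\tau)^{-2i\nu}e^{i\tau^2/2}\big(1+O(|k-k_0|\ln|k-k_0|)\big).
\]
On the cross, $\hat w$ is therefore $O(t^{-1/2}\ln t)$ in $L^\infty$ and $O(t^{-1}\ln t)$ in $L^1$. The term $\hat W$ is negligible. On the counterclockwise circle,
\begin{equation}\label{circle}
\hat w=-\tau^{-1}V(\varkappa E_{21}+\bar\varkappa E_{12})V^{-1}+O(t^{-1}).
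\end{equation}

\section{A small-norm RH problem}\label{smallsec}

\begin{lemma}\label{small}
Let $\Sigma$ be a finite union of smooth arcs and horizontal rays. Let $R(\lambda)=\overline{R(\bar\lambda)}$ satisfy \eqref{Rprob}, with continuous boundary values except at finitely many points $\lambda_*$, where $R=O(|\lambda-\lambda_*|^{-2/3})$. Assume that $R_-\hat w$ and $R\hat W$ are bounded and decay rapidly, and that $R=V(I+O(1/k))V^{-1}$ at infinity. Put
\[
\epsilon=\sup(1+|\lambda|)^4(|\hat w|+|\hat W|),\qquad\epsilon_1=\|(1+|\lambda|)\hat w\|_{L^4(\Sigma)}+\|(1+|\lambda|)^2\hat W\|_{L^3(\C)} .
\]
There is $C=C(\Sigma)$ such that, if $C\epsilon<1$, then $R=R_\infty\hat R$ with $R_\infty$ constant and lower unipotent, and
\begin{equation}\label{Rbound}
|\hat R-I|\le C\epsilon_1\big(1+\dist(\lambda,\Sigma)^{-1/4}\big).
\end{equation}
Moreover $\hat R=I+R^{(1)}/\lambda+O(\lambda^{-2})$ as $\lambda\to i\infty$, where
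\begin{equation}\label{R1}
R^{(1)}=-\frac1{2\pi i}\int_\Sigma\hat w\,d\lambda+\frac1\pi\iint_\C\hat W+O(\epsilon_1^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $R=O(|\lambda|^{1/3})$ at infinity, and the entries of $R-I$ on and above the diagonal tend to zero. Liouville's theorem gives
\[
R=R_\infty+\frac1{2\pi i}\int_\Sigma\frac{R_-\hat w}{s-\lambda}\,ds-\frac1\pi\iint_\C\frac{R\hat W}{s-\lambda}
\]
with $R_\infty$ as stated. Let $N=\|(1+|s|)\hat R_-\hat w\|_{L^4}+\|(1+|s|)^2\hat R\hat W\|_{L^3}$, which is finite. Consider the formula for $\hat R$. By H\"older's inequality, the area integral is $O(N)$ and the contour integral is $O(N\dist(\lambda,\Sigma)^{-1/4})$. The boundary values of the latter are $O(N)$ in $L^4(\Sigma)$. Inserting these bounds in the definition of $N$ gives $N\le\epsilon_1+C\epsilon N$. Enlarging $C$, we get $N\le2\epsilon_1$, which proves \eqref{Rbound}. Expansion at $i\infty$ and H\"older's inequality give \eqref{R1}.
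\end{proof}

The constant is uniform for the compact families of contours constructed above. If $\Sigma$ consists of $\R$ and a large circle about $0$, it grows at most polynomially with the radius, because the norm of the Cauchy operator is scale invariant.

\section{Asymptotics of $u(x,t)$}\label{usec}

By Sections \ref{transsec} and \ref{localsec}, Lemma \ref{small} applies to $R=\Psi P^{-1}$ for large $t$. Near $i\infty$ we have $f_+=R_\infty\hat RY_1$. Divide the second entry by the first and use Lemma \ref{outer}$(b)$. Comparing the coefficient of $1/l_1$ with \eqref{ric}, we obtain
\begin{equation}\label{recover}
u=U+\tfrac32\Big(R^{(1)}_{12}-R^{(1)}_{23}-\big(R^{(1)}_{13}\big)^2\Big).
\end{equation}
In Sectors II and III we have $\epsilon=O(t^{-1})$. This proves \eqref{uII} and \eqref{uIII}.

In Sector I we have $\epsilon_1=O(t^{-1/2})$. By \eqref{circle} and \eqref{R1},
\[
R^{(1)}=\frac{3k_0^2}{3^{1/4}\sqrt{2t}}\,V(\varkappa E_{21}+\bar\varkappa E_{12})V^{-1}\Big|_{k=k_0}+O(t^{-1}\ln t).
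\]
Row $j$ of $V^{-1}$ is $\frac13(1,l_j^{-1},l_j^{-2})$. So the $(1,2)$ entry of $VE_{21}V^{-1}$ minus its $(2,3)$ entry is $(l_1-l_2)/(3l_1^2)=i\omega/(\sqrt3k_0)$. Thus \eqref{recover} becomes
\[
u=\frac{3^{5/4}k_0}{\sqrt{2t}}\re(i\omega\varkappa)+O(t^{-1}\ln t),
\]
which is \eqref{uI}. This completes the proof of Theorem \ref{mainth}.\qed

\section{Blow-up for positive mean}\label{blowsec}

Suppose that $M>0$ and that $u$ is global. We make no assumption on $a$ and $b$. We use the variable $s=-l_1$, so that $\lambda=-s^3$, and continue functions by conjugation to $|\arg s|<\pi/3$. The threshold $\lambda=m<0$ corresponds to $s=\kappa:=M^{1/3}$. Put
\[
\varphi(y,s)=3s^2g_-(y,0,-s^3)/a(-s^3).
\]
This function is analytic off $(0,\kappa]$ and the zeros of $a$. Since $[f_+,\varphi]=3s^2$ and $e^{sy}$ is the dominant exponential, we have there
\begin{equation}\label{phiplus}
\varphi(y,s)=e^{sy}(1+o(1)),\qquad y\to+\infty,
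\end{equation}
locally uniformly in $s$.

Call a real $s>\kappa$ \emph{good} if $a(-s^3)\ne0$ and, for every real polynomial $\mathcal Q\neq0$, the function $y\mapsto\mathcal Q(\partial_s)\varphi(y,s)$ has at most $\deg\mathcal Q$ sign changes. We show that good points exist and that they propagate down to the first real singularity. There we reach a contradiction.

\begin{lemma}\label{good}
If $\varrho$ is large, every $s\in(2\varrho,3\varrho)$ is good.
\end{lemma}

\begin{proof}
Take $\varrho$ so large that $\varrho^3>2M$ and $ab\ne0$ for $|\lambda|\ge\varrho^3$. Fix $s_0\in(2\varrho,3\varrho)$ and let $x=2s_0t$.

\emph{Step 1: the far field.} As in \cite{Zh}, we enclose the spectral singularities in a large circle. Put $R=F(Ve^\theta)^{-1}$ for $|\lambda|<\varrho^3$, with $F$ from Lemma \ref{frame}, and $R=\Psi(Ve^\theta)^{-1}$ for $|\lambda|>\varrho^3$. We have
\[
\re(\theta_2-\theta_1)=\sqrt3\im k\,(x-2t\re k),\qquad\re(\theta_3-\theta_2)=\sqrt3\im l_1\,(x-2t\re l_1).
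\]
Both are at least $t\im\lambda/C$ in the half-disc, so $\hat W\to0$ uniformly as $t\to\infty$. There is no jump on the diameter. On the circle, only the entries $r(\varrho^3)$ and $\hat r(-\varrho^3)$ of $\Psi^{-1}F$ contribute to $\limsup_{t\to\infty}\sup|\hat w|$. On the rest of $\R$, $\hat w$ is bounded by a power of $|\lambda|$ times $|r|$ or $|\hat r|$. Hence $\limsup_{t\to\infty}\epsilon=O(\varrho^{-n})$ for all $n$, and Lemma \ref{small} applies for large $\varrho$ and $t$.

The function $\chi=f_+e^{-\theta_1}=\hat R_{11}+\hat R_{12}l_1+\hat R_{13}l_1^2$ is analytic off $[0,\infty)$. By \eqref{Rbound} and the mean value property, for large $\varrho$ and $t$,
\begin{equation}\label{chi}
|\chi-1|\le|s|^2/(18\varrho^2)\qquad\text{if }\dist(\lambda,[0,\infty))\ge2 .
\end{equation}

\emph{Step 2: a representation formula.} Let $f_t=Af$ with $f(\cdot,0)=f_0\in C_c^\infty(\R)$ real. Then $f$ has Gaussian decay in $x$. Let $\psi^j\in\mathcal E^*_\lambda$ be the basis dual to $\psi_j$, so that $\psi^1=g_-/a$. The integrals $\hat f_j=\int\psi^jf\,dy$ are independent of $t$. Put
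\[
I_j^+=-\psi_j(x)\int_x^\infty\psi^jf\,dy,\qquad I_j^-=\psi_j(x)\int_{-\infty}^x\psi^jf\,dy=I_j^++\psi_j\hat f_j .
\]
The sum $\sum_jI_j^+$ is entire in $\lambda$, since $\sum_j\psi_j(x)\psi^j(y)$ has Cauchy data $(0,0,1)$ at $x=y$. For fixed $(x,t)$, (J3) gives
\[
\psi_j(x)\psi^j(y)=\frac{e^{l_j(x-y)}}{3l_j^2}\big(1+O(e^{2|y|}/k)\big).
\]
It follows that $\lambda I_j^\pm\to-f/3$ boundedly on the rays where $\pm\re l_j>0$. We have $\re l_1<0<\re l_3$, and $\re l_2<0$ exactly when $\re\lambda>0$. Therefore
\[
f(x,t)=-\lim_{\varrho'\to\infty}\frac1{2\pi i}\oint_{|\lambda|=\varrho'}\big(\psi_1\hat f_1+\mathbf 1_{\re\lambda>0}\,\psi_2\hat f_2\big)d\lambda .
\]
Evaluating $\hat f_j$ at time zero gives $\psi_j\hat f_j=O(e^{C|k|+t\re l_j^2})$. So the second term disappears in the limit. The first can be moved to the upward contour $\mathcal L$ formed by the rays $s_0+e^{\pm3\pi i/10}\R_+$. We get
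\[
f(2s_0t,t)=\frac{e^{-s_0^2t}}{2\pi i}\int_{\mathcal L}e^{t(s-s_0)^2}\chi\,\hat f(s)\,ds,\qquad\hat f(s)=\int f_0(y)\varphi(y,s)\,dy .
\]
By \eqref{chi}, Cauchy's estimate, and Laplace's method,
\begin{equation}\label{laplace}
\sqrt{4\pi t}\,e^{s_0^2t}f(2s_0t,t)=\chi(s_0)\hat f(s_0)+o(1),\qquad\tfrac12\le\chi(s_0)\le\tfrac32 .
\end{equation}

\emph{Step 3: total positivity.} The propagator of $f_t=Af$ is totally positive \cite{KM}; this also follows from the Gaussian case by Trotter's formula. That is, if $f^{(1)},\dots,f^{(n)}$ have nonnegative initial data with supports ordered from left to right, then $\det(f^{(j)}(x_i,t))\ge0$ for $x_1<\dots<x_n$. Take $x_i=2s_it$, apply \eqref{laplace}, and then let the initial data approach point masses. This gives
\[
\det\big(\varphi(y_j,s_i)\big)\ge0,\qquad y_1<\dots<y_n,\quad2\varrho<s_1<\dots<s_n<3\varrho .
\]
A matrix whose minors are all nonnegative does not increase the number of sign changes of a vector \cite[Chapter 5]{K}. Hence a real combination of $n+1$ of the functions $\varphi(\cdot,s_i)$ has at most $n$ sign changes. This bound survives pointwise limits, in particular limits of difference quotients.
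\end{proof}

\begin{lemma}\label{continue}
Let $s_1$ be good. Suppose that the disc $|s-s_1|\le\delta$ lies in $|\arg s|<\pi/3$ and avoids $(0,\kappa]$ and the zeros of $a$. Then $s_1-\epsilon$ is good for $0<\epsilon\le\delta/50$.
\end{lemma}

\begin{proof}
Let $H_n$ be the Hermite polynomial with $H_n''=zH_n'-nH_n$. Its zeros are simple and lie in $(-2\sqrt n,2\sqrt n)$. Put
\[
\mathcal P_n(y)=\frac{H_n(4\sqrt n-\eta y/\sqrt n)}{H_n(4\sqrt n)}=\prod_{i=1}^n\Big(1-\frac y{y_i}\Big),\qquad\frac{2n}\eta<y_i<\frac{6n}\eta,
\]
and choose $\eta\in[2\epsilon,6\epsilon]$ so that $\sum1/y_i=\epsilon$. The coefficients of $\mathcal P_n$ converge to those of $e^{-\epsilon y}$ and are dominated by those of $e^{\epsilon y}$. Fix $\mathcal Q$ and let $\mathcal P=\mathcal Q\mathcal P_n$. Then, pointwise in $y$,
\[
\Phi_n(y):=\mathcal P(\partial_s)\varphi(y,s_1)\to\mathcal Q(\partial_s)\varphi(y,s_1-\epsilon).
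\]

Consider the $n-1$ critical points of $H_n$ and the points $\pm3\sqrt n$. At these $n+1$ points $H_n$ alternates in sign, and $|H_n'|\le\sqrt n|H_n|$. The relation $H_n^{(j+2)}=zH_n^{(j+1)}-(n-j)H_n^{(j)}$ then gives $|H_n^{(j)}|\le(4\sqrt n)^j|H_n|$ there. The corresponding values of $y$ satisfy $y\ge n/\eta$. For large $n$ we therefore have $|\mathcal P^{(j)}(y)|\le(25\epsilon)^j|\mathcal P(y)|$ at these values, for all $j$. Writing $\varphi=e^{sy}(1+e(y,s))$, we find
\[
e^{-s_1y}\Phi_n(y)=\mathcal P(y)+\sum_{j\ge0}\mathcal P^{(j)}(y)\frac{\partial_s^je(y,s_1)}{j!}=\mathcal P(y)(1+o(1))
\]
at these values, by \eqref{phiplus} and Cauchy's estimates. So $\Phi_n$ has at least $n$ sign changes in $y\ge n/\eta$. Since $s_1$ is good, it has at most $\deg\mathcal Q$ sign changes in $y\le n/\eta$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowth}]
Let $s_*$ be the largest zero of $a(-s^3)$ in $[\kappa,\infty)$, or $s_*=\kappa$ if there is none. By the two lemmas, every $s\in(s_*,3\varrho)$ is good. For $\lambda<0$, the annihilator of $f_+$ in $\mathcal E_\lambda^*$ is spanned by $g_+$ and $\bar g_+$. Hence
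\begin{equation}\label{osc}
\text{a real $g\ne0$ with $[f_+,g]=0$ changes sign infinitely often as $y\to+\infty$.}
\end{equation}

Suppose first that $a(-s_*^3)=0$. The solution $g_-(\cdot,0,-s_*^3)$ is a limit of functions without sign changes. This contradicts \eqref{osc}.

Otherwise $s_*=\kappa$ and $a(m)\ne0$. Then $\varphi$ is a smooth function of $\sigma=(m-\lambda)^{1/3}\ge0$, and we put $g=\partial_\sigma\varphi|_{\sigma=0}$. Since $d\lambda/d\sigma=0$ at $\sigma=0$, we have $L^*g=mg$ and $[f_+,g]=0$. By (J2), $g\sim3\kappa^2y/a(m)$ as $y\to-\infty$, so $g\ne0$. But $g$ is a limit of positive multiples of $\partial_s\varphi$ at good points, so it has at most one sign change. This again contradicts \eqref{osc}. Hence $u$ cannot be global.
\end{proof}

\section{Global solutions with negative mean}\label{globalsec}

For real $p\in\mathcal S(\R)$ put
\[
\mu=p_{xx}+3pp_x+p^3+2up+u_x+v,\qquad\mathcal V=2u+\tfrac32p_x+\tfrac34p^2 .
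\]
Note that $\mu=Lf/f$ if $p=f_x/f$.

\begin{proposition}\label{monotone}
Let $M<0$. Suppose that at some time there is a $p$ for which $\mu$ is nonincreasing and $-\partial_x^2-\mathcal V\ge0$. Then $u$ is global and Assumption \ref{ass} holds.
\end{proposition}

\begin{proof}
A shift of time multiplies $a$ and $b$ by nonzero factors, so we may take the time to be $0$.

\emph{Step 1: the conditions persist.} Solve $f_t=Af$ with $f(\cdot,0)=\exp\int p$, and set $p=f_x/f$. On compact subintervals of the lifespan, $f$ stays between positive constants and $p$ stays in $\mathcal S(\R)$. Since $Lf$ solves the same heat equation, $\mu_t=\mu_{xx}+2p\mu_x$. The maximum principle gives $\mu_x\le0$. From $u_t=v_x$ and $p_t=(p_x+p^2+\frac43u)_x$ we compute
\[
\mathcal V_t+p\mathcal V_x+2p_x\mathcal V+\tfrac12p_{xxx}=2\mu_x .
\]
Transport a test function by $\chi_t+p\chi_x=\frac12p_x\chi$. Then
\[
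\frac d{dt}\int(\chi_x^2-\mathcal V\chi^2)\,dx=-2\int\mu_x\chi^2dx\ge0 .
\]
Hence $-\partial_x^2-\mathcal V\ge0$ at later times. So $\phi_{xx}+\mathcal V\phi=0$ has a positive solution, which is asymptotically affine at both ends. With $q=\phi_x/\phi$ we have $\mathcal V=-q_x-q^2$, $q=O(1/x)$, and
\begin{equation}\label{factor}
L=(\partial_x-q_1)(\partial_x-q_2)(\partial_x-p)+\mu,\qquad q_{1,2}=-\tfrac p2\mp q .
\end{equation}

\emph{Step 2: global existence.} We have $-2u=(q+\frac32p)_x+q^2+\frac34p^2$. Integration gives $\int(q^2+\frac34p^2)=-2\int u_0-2Mt$. So $\|u\|_{H^{-1}}$ is bounded on bounded time intervals. On such intervals, interpolation gives
\[
\|u\|_{L^2}^2\le C\|u\|_{H^1},\qquad\|u\|_{L^3}^3\le C\|u\|_{H^{1/6}}^3\le C\|u\|_{H^1}^{7/4}.
\]
Thus the energy $\mathcal H=\int\frac12(v-v|_{t=0})^2+\frac16u_x^2-\frac49u^3$ satisfies $\|u\|_{H^1}^2\le C(1+|\mathcal H|)$. Moreover
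\[
|\mathcal H'|=\Big|\int u_1\big(\tfrac13u_{xx}+\tfrac43u^2\big)dx\Big|\le C(1+\|u\|_{L^2}^2).
\]
By Gronwall's inequality $\|u\|_{H^1}$ stays bounded, so $u$ is global.

\emph{Step 3: absence of zeros.} The hypothesis is invariant under the reflection in Remark \ref{reflect}, so it suffices to consider $b$. Define $y_0=g_+$, $y_1$, and $y_2$ by the first two of the equations
\[
-(\partial_x+q_1)y_0=y_1,\qquad-(\partial_x+q_2)y_1=y_2,\qquad-(\partial_x+p)y_2=(\lambda-\mu)y_0 .
\]
The third holds by \eqref{factor}. Let $\mathcal K_\psi$ be the closed set of vectors whose components have arguments $\psi_0\le\psi_1\le\psi_2\le\psi_0+\psi$, where a zero component may be given any argument. For $\psi<\pi$, this set is preserved by positive diagonal matrices. It is also preserved by adding positive multiples of $y_1$ to $y_0$, of $y_2$ to $y_1$, and of $e^{i\psi}y_0$ to $y_2$.

Let $\im\lambda>0$. As $x\to+\infty$, the direction of $y$ tends to that of $(1,k,k^2)$, which is interior to $\mathcal K_{\arg\lambda}$. As $x$ decreases, $\arg(\lambda-\mu(x))$ increases. The product formula for linear systems therefore gives
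\[
y(x)\in\mathcal K_{\arg(\lambda-\mu(x))}\subset\mathcal K_{3\arg\tilde k}\qquad\text{for all }x .
\]
By continuity, $y(x)\in\mathcal K_{3\arg\tilde k}$ also for real $\lambda\ne m$. It follows that $\tilde k^2y_0$, $\tilde ky_1$, and $y_2$ lie in a sector of opening $2\pi/3$. Hence their sum has modulus at least $|y|/C$. As $x\to-\infty$,
\[
b=e^{\tilde\theta_3}\big(\tilde k^2y_0+\tilde ky_1+y_2+o(|y|)\big),
\]
and so $b\ne0$.

At $\lambda=m$, the limit from $\lambda>m$ gives $y_j\ge0$. Thus $fy_2$ is positive and nonincreasing in $x$. If $b(m)=0$, then $g_+$ is asymptotically affine at $-\infty$, so that $y_2\to0$ there. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{globalth}]
For $(a)$, apply Proposition \ref{monotone} with $p=0$.

For $(b)$, let $M_1=\int U_1<0$. After a translation, $\int xU_1=0$. Let $\mathsf U$ solve $\mathsf U_{tt}+\frac13\mathsf U_{xxxx}=0$ with data $(U_0,U_1)$. The moments of $\mathsf U_t$ of order at most two are constant, and $\int\mathsf U=\int U_0+M_1t$. Fix $T$ so large that
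\[
\int\mathsf U(\cdot,T)<0,\qquad\sigma_0^2:=M_1^{-1}\int x^2(\mathsf U_{xx}+\mathsf U_t)(x,T)\,dx>0 .
\]
For small $\epsilon$ the solution exists up to time $T$, and $(u,u_t)/\epsilon\to(\mathsf U,\mathsf U_t)$ in $\mathcal S(\R)$. We now work at time $T$.

Let $n$ be the Gaussian density with mean $x_0$ and variance $\sigma^2$. Put $\mu=-\epsilon M_1\int_x^\infty n$, which is decreasing. Both $u$ and $u_x+v-\mu$ are $O(\epsilon)$ in $\mathcal S(\R)$. Let $f$ solve $Lf=\mu f$ with $f\to1$ at $+\infty$. At $-\infty$, $f$ equals $c_0+c_1x+c_2x^2$ up to rapidly decaying terms. The first Volterra iterate gives
\[
\epsilon^{-1}(c_1,c_2)\to\tfrac12M_1(\sigma_0^2-\sigma^2-x_0^2,\ x_0),
\]
locally uniformly in $(x_0,\sigma)$. The limit has a nondegenerate zero at $(0,\sigma_0)$. By degree theory, for small $\epsilon$ there are nearby parameters with $c_1=c_2=0$. For these, $f=1+O(\epsilon)$, and $p=f_x/f$ is $O(\epsilon)$ in $\mathcal S(\R)$.

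Consequently $\mathcal V=O(\epsilon)$ in $\mathcal S(\R)$, and $\int\mathcal V=2\epsilon\int\mathsf U+o(\epsilon)$. The solution of $\phi_{xx}+\mathcal V\phi=0$ that tends to $1$ at $+\infty$ satisfies
\[
\phi=1+O(\epsilon)+\Big({-\int\mathcal V}+O(\epsilon^2)\Big)\max(-x,0)>0 .
\]
Hence $-\partial_x^2-\mathcal V\ge0$, and Proposition \ref{monotone} applies.
\end{proof}

\appendix
\section{The elliptic phase}\label{app}

We prove the statements of Section \ref{ellsec}, and Lemma \ref{sign} in Sector II. Fix $\alpha\in(0,m)$.

\subsection{The curve}
We have $-\sqrt{c\alpha}<-B/(3c)<0$, and $\Pi$ takes the values $\frac14(B-\alpha)^2$, $-4(B/3c)^3$, $B^2$ at these three points. So $\Pi$ has three negative roots. Since $4c^3-2B=m+\alpha$, the cubic \eqref{curve} has discriminant $-27\lambda^2(\lambda-\alpha)(\lambda-m)$. The cover is totally ramified over $0$ and $\infty$, at points of the circle $\im w=0$. It has simple ramification points over $\lambda=\alpha,m$, at $z=-\sqrt{c\lambda}$. These must be the extrema of $\Lambda$ on the circle $\im w=\ell'$.

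The circle $\im w=0$ thus covers $(-\infty,0)$ on sheet $1$ and $(0,\infty)$ on sheet $3$. The circle $\im w=\ell'$ covers the gap on sheets $1$ and $2$. At the ramification point over $\alpha$ we have $z'=\frac12(\alpha-B)$. Hence \eqref{whitham} says that $dG$ vanishes there.

\subsection{The signs}
For the moment, let $G$ be any nonzero real combination of $z$ and $p$ whose differential vanishes at the ramification point over $\alpha$. Put $Q_j=G_j'$. The behavior at $0$, $m$, and $\infty$ shows that
\[
(Q_1-Q_2)^2\big((Q_1-Q_3)(Q_2-Q_3)\big)^2=\frac{N(\lambda)}{\lambda^4(\lambda-m)^3},
\]
where $N\not\equiv0$ is a polynomial of degree at most $5$. The degree is at most $3$ if $G$ is a multiple of $p$.

We count the zeros of $N$. The factor $(Q_1-Q_2)^2$ vanishes at $\alpha$. Since $\re(G_1-G_2)$ vanishes at both ends of the gap, Rolle's theorem gives this factor a further double zero. If $dG$ vanished at the ramification point over $m$, then $N$ would also have a fourfold zero at $m$, which is too many. Hence $Q_1$ and $Q_2$ tend to infinity with opposite signs as $\lambda\uparrow m$. So $(Q_1-Q_3)(Q_2-Q_3)$, which is nonnegative at $\alpha$, vanishes somewhere in $[\alpha,m)$. This gives $N$ two more zeros.

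We have found five zeros. Thus $G$ is not a multiple of $p$, the denominator in \eqref{whitham} is nonzero, and we may take $G=z+(\zeta-c)p$. Moreover $N$ has no further zeros. In particular, $(Q_1-Q_2)^2$ has a simple zero at $\alpha$, $Q_1-Q_2$ has exactly one zero in the gap, the $Q_j$ are distinct on the bands, and $N(0)\ne0$.

By \eqref{pexp}, $\sum G_j=0$. Hence $G_j=c_0l_j+O(k^2)$ near $0$, with $c_0$ real and nonzero. At infinity $Q_j\sim2/(3l_j)$. This gives $\im Q_3<0$ on $(-\infty,0)$ and $\im Q_1<0$ on $(m,\infty)$. The first inequality forces $c_0>0$, and hence $\im Q_1>0$ on $(0,\alpha)$. The second forces the coefficient of $(m-\lambda)^{1/2}$ in $G_1-G_2$ to be positive. Since $\re(G_1-G_2)$ has only one critical point in the gap, it is positive there.

The differential $dG$ has three zeros, and at least two lie on $\im w=\ell'$. As $Q_3$ is positive near both ends of $(0,\infty)$, it has no zero on that interval. Therefore $G_3>0$ there, and $\re G_2\le-G_3/2$. This proves Lemma \ref{sign}.

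\subsection{The map $\alpha\mapsto\zeta$}
Differentiate $G$ in $\alpha$ at fixed $\lambda$. The result is analytic on the closed annulus, except for the term $\zeta'(\alpha)l_j$ at infinity. At the point over $\alpha$ this holds because the singular part of $G$ starts with $(\lambda-\alpha)^{3/2}$. Also, $\im\partial_\alpha G$ is constant on each boundary circle. If $\zeta'(\alpha)=0$, then $\partial_\alpha G$ is constant. But it contains a nonzero multiple of $(\lambda-\alpha)^{1/2}$. Hence $\zeta'\ne0$, and it remains to find the two limits.

Let $\epsilon=\sqrt m-\sqrt\alpha\to0$. Then $B=c^3-\epsilon^2/4$ and $\sqrt{c\alpha}=c^2-\sqrt c\,\epsilon/2$. Moreover
\[
\Pi(-c^2)=O(\epsilon^2),\qquad\Pi'(-c^2+\eta)=-\tfrac32c\epsilon^2-6c^2\eta+12\eta^2 .
\]
So $Z+c^2=O(\epsilon)$. Since $\Pi'(Z)=2Z''$ has mean zero, $\langle Z\rangle+c^2=O(\epsilon^2)$. Then \eqref{whitham} gives $\zeta\to2m^{1/3}$.

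Finally let $\alpha\to0$. Then $c\to\zeta_1$, $e_3\to-\frac94\zeta_1^2$, and $e_1,e_2\to0$. The value of $\Pi$ at $-B/(3c)$ shows that $(e_1-e_2)^2\ge B^3/C$. Hence $\ell=O(|\ln\alpha|)$. Since $Z<0$, and $Z<-c^2$ on an interval of length at least $1/C$, we have $|\langle Z\rangle|\ge1/(C\ell)$. Thus $\zeta-c=O(\sqrt\alpha\,|\ln\alpha|)$, and $\zeta\to\zeta_1$.

\end{document}
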